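\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=27truemm]{geometry}

\newcommand{\A}{\mathbb{A}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\std}{\mathrm{std}}
\newcommand{\spin}{\mathrm{spin}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\ep}{\varepsilon}
\newcommand{\lam}{\lambda}
\newcommand{\Lam}{\Lambda}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\pair}[1]{\langle #1 \rangle}
\newcommand{\half}[1]{\tfrac{#1}{2}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title[Liftings of Siegel modular forms]{The lifting theorem for Siegel modular forms \\ without Adams--Johnson packets}
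\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a simpler proof of Atobe's lifting theorem for vector valued Siegel modular forms.
The earlier proofs combine Arthur's classification with the theory of Adams--Johnson packets
and the comparison theorem of Arancibia--M{\oe}glin--Renard.
We replace the last two by four short lemmas,
whose main tool is the tensor product with the standard representation.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Liftings are a basic source of Siegel modular forms of higher degree with known $L$-functions.
Miyawaki \cite{M} and Heim \cite{H} predicted liftings from pairs of elliptic cusp forms to degree $3$,
and Ibukiyama \cite{Ib} predicted liftings from vector valued forms of degree $2$.
Atobe \cite{At} proved a general theorem of this kind.

To state it, we index weights by finite sets.
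The weights $\bk=(k_1,\dots,k_n)$ with $k_1\geq\dots\geq k_n>n$
correspond bijectively to the sets of $n$ positive integers by
\[
\Lam=\{\lam_1>\dots>\lam_n\},\qquad \lam_i=k_i-i.
\]
We write $S(\Lam)$ for the space $S_{\rho_\bk}(\Sp_n(\Z))$ of cusp forms of degree $n$
whose weight is the representation $\rho_\bk$ of highest weight $\bk$.
For $\bk=(k+j,k)$ this space is also called $S_{k,j}(\Sp_2(\Z))$.
Standard and spinor $L$-functions are centered at $s=1/2$,
and the Hecke $L$-function of $f\in S_{2k}(\SL_2(\Z))$ is centered at $s=k$.
We put $[a,b]=\{a,a+1,\dots,b\}$.

\begin{thm}[Lifting Theorem, {\cite[Theorem 1.1]{At}}]\label{LT}
Let $g\in S(\Lam)$ be a Hecke eigenform of degree $n\geq0$, and let $d$ be a positive integer.
For $n=0$ we set $L(s,g,\std)=\zeta(s)$.
\begin{enumerate}
\item[(A)]
Let $f\in S_{2k}(\SL_2(\Z))$ be a Hecke eigenform with $k>d$, and put $B=[k-d,k+d-1]$.
Assume either that $B$ lies below every element of $\Lam$ and $k\equiv d+n \bmod 2$,
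or that $B$ lies above every element of $\Lam$ and $k\equiv d\bmod 2$.
Then $S(\Lam\cup B)$ contains a Hecke eigenform $F$ with
\[
L(s,F,\std)=L(s,g,\std)\prod_{i=1}^{2d}L(s+k+d-i,f).
\]
\item[(B)]
Let $f\in S_{k,j}(\Sp_2(\Z))$ be a Hecke eigenform with $k$ and $j$ even, $k>2d+1$ and $j>2d-1$.
Assume that $\Lam$ does not meet $[\half{j}-d+1,\half{j}+k+d-2]$, and put
\[
B=[\half{j}+k-d-1,\half{j}+k+d-2]\cup[\half{j}-d+1,\half{j}+d].
\]
Then $S(\Lam\cup B)$ contains a Hecke eigenform $F$ with
\[
L(s,F,\std)=L(s,g,\std)\prod_{i=1}^{2d}L(s+d+\half{1}-i,f,\spin).
\]
\end{enumerate}
\end{thm}

\begin{rem}
As explained in \cite{At}, part (A) contains both conjectures of Miyawaki
and the existence of Ikeda's lift \cite{Ik},
and part (B) contains Ibukiyama's conjecture of Type I.
\end{rem}

We know of two proofs: the original one, and the one in \cite[Appendix A]{ACIKY},
which starts from the explicit multiplicity formula of Chenevier--Lannes \cite[Theorem 8.5.2]{CL}.
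Both rest on Arthur's classification \cite{Ar}, and so does ours.
That classification leaves a local question open:
\emph{which real $A$-packets contain the holomorphic discrete series, and with which character?}
Once this is answered, the theorem is a computation of signs.

The earlier proofs answer the question by determining the whole packet.
They use the packets of Adams--Johnson \cite{AJ}, built by cohomological induction,
the labelling of their members (see \cite[Chapter 9]{CR}),
and the theorem of Arancibia--M{\oe}glin--Renard \cite{AMR} that these are Arthur's packets.
The last is the heaviest step.
It requires Johnson's resolutions, a twisted version of them for Speh representations,
and a twisted induction functor constructed from intertwining operators.

We use none of these.
The observation is that the holomorphic discrete series sees only one coefficient of a stable character,
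and that it suffices to know that this coefficient is a sign which is multiplicative in the parameter.
The argument runs as follows.
\begin{description}
\item[Step 1]
Translation to certain walls kills the representation of $\GL_N(\R)$ attached to an $A$-parameter,
and hence kills its stable character (Lemma \ref{vanish}).
\item[Step 2]
Such a translation identifies the standard characters in pairs, so paired coefficients are opposite.
Thus the coefficient of the discrete $L$-packet is a product of signs,
one for each summand of the parameter (Lemma \ref{coeff}).
\item[Step 3]
The other standard characters that occur do not contain the holomorphic discrete series (Lemma \ref{GL2}).
Positivity of multiplicities then removes the unknown sign (Proposition \ref{hol}).
\item[Step 4]
One computation of root numbers gives (A) and (B) together (Theorem \ref{general}).
\end{description}
The statement of Proposition \ref{hol} is known (\cite[\S 8.5]{CL}, \cite[Proposition 3.2]{At}).
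Our contribution is its proof in Steps 1--3; Step 4 is a rearrangement of Atobe's computation.
The compatibility of translation with endoscopic transfer, and the idea of applying it to $A$-packets,
are taken from M{\oe}glin--Renard \cite{MR1}.

The results that we quote on $A$-packets and real groups are stated in \S\ref{sec.local}--\S\ref{sec.std}.
Steps 1--3 occupy \S\ref{sec.hol}, and the Lifting Theorem is deduced in \S\ref{sec.Siegel}.

\section{Arthur's multiplicity formula and holomorphic discrete series}

\subsection{Real $A$-packets}\label{sec.local}
Let $G$ be $\Sp_n$ (of rank $n$) or a quasi-split $\SO_{2n}$ over $\R$,
and put $N=2n+1$ or $N=2n$ accordingly.
We view $L$-parameters $\phi$ and $A$-parameters $\psi$ of $G$ as $N$-dimensional representations
of $W_\R$ and $W_\R\times\SL_2(\C)$, and infinitesimal characters as multisets of $N$ numbers.
As in \cite{Ar}, characters of $\SO_{2n}$ are evaluated only on functions invariant under the outer automorphism.
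Let $S_d$ be the irreducible $d$-dimensional representation of $\SL_2(\C)$, and put
\[
\phi_\psi(w)=\psi\bigl(w,\mathrm{diag}(|w|^{1/2},|w|^{-1/2})\bigr),\qquad s_\psi=\psi(1,-1).
\]

Let $I_\phi$ be the standard module of $\GL_N(\R)$ with parameter $\phi$,
let $\pi_\phi$ be its Langlands quotient, and put $\pi_\psi=\pi_{\phi_\psi}$.
Let $\Sigma_\phi$ be the sum of the characters of the standard modules of $G(\R)$ with parameter $\phi$.
The $\Sigma_\phi$ are stable and linearly independent.
They are compatible with parabolic induction, and so is endoscopic transfer.
We use Arthur's local theorem \cite[Theorem 2.2.1 and \S 2.2]{Ar} in the following form.
\begin{enumerate}
\item[(L1)]
The twisted transfer from $G$ to $\GL_N$ is injective on stable virtual characters.
It sends $\Sigma_\phi$ to the twisted character of $I_\phi$,
and a certain stable virtual character $\Theta_\psi$ to the twisted character of $\pi_\psi$.
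By triangularity,
\[
\Theta_\psi=\sum_\phi c(\psi,\phi)\,\Sigma_\phi,\qquad c(\psi,\phi_\psi)=1,
\]
where each $\phi$ is reached from $\phi_\psi$ by passing repeatedly
from a parameter $\phi'$ to the parameter of a constituent of $I_{\phi'}$.
\item[(L2)]
Let $G=\Sp_n$, and let $C_\psi$ be the centralizer of $\psi$ in $\SO_N(\C)$.
The packet $\Pi_\psi$ is a finite multiset of irreducible representations $\pi$
with the infinitesimal character of $\phi_\psi$, each equipped with a character $\pair{\cdot,\pi}_\psi$ of $C_\psi$.
If $s\in C_\psi$ has square $1$ and eigenspaces $\psi^\pm$, then
\[
\sum_{\pi\in\Pi_\psi}\pair{s s_\psi,\pi}_\psi\,\pi
\quad\text{is the transfer of}\quad
\Theta_{\psi^+\otimes\det\psi^+}\boxtimes\Theta_{\psi^-}
\]
from the endoscopic group $\Sp_{n^+}\times\SO_{2n^-}$ attached to $s$.
\end{enumerate}
For tempered parameters, the packets and pairings are those of Langlands and Shelstad.

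\begin{rem}
Like the earlier proofs, we take the theorems of \cite{Ar} as stated.
For the foundational results on which they depend, see \cite{AGIKMS} and \cite{HD}.
One of these, the normalization of the tempered twisted transfer, is checked in the appendix of \cite{AMR},
which does not concern Adams--Johnson packets.
\end{rem}

\subsection{The multiplicity formula in level one}\label{sec.AMF}
Here $G$ is $\Sp_n$ or the split group $\SO_5$ over $\Q$, with its standard Whittaker datum.
A global $A$-parameter is a formal sum $\psi=\boxplus_i\,\tau_i[d_i]$ of distinct terms,
where $\tau_i$ is a self-dual unitary cuspidal representation of some $\GL_{m_i}(\A)$.
For $\Sp_n$ one requires that $\sum m_id_i=2n+1$, that $\tau_i$ is orthogonal for odd $d_i$ and symplectic for even $d_i$,
and that the central characters satisfy $\prod\omega_{\tau_i}^{d_i}=1$.
For $\SO_5$ one requires $\sum m_id_i=4$ and the opposite types.
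We say that $\psi$ has \emph{level one} if all the $\tau_i$ are unramified at every prime.
Then each $\omega_{\tau_i}$ is an everywhere unramified quadratic character, so it is trivial.

Let $C_\psi$ be the group of elements of determinant $1$ that act by a sign on each summand.
It maps to the centralizer of each localization $\psi_v$.
If $m_id_i$ is even, let $s_i\in C_\psi$ act by $-1$ on the $i$-th summand only.
Writing $\ep(\tau\times\tau')$ for the root number, Arthur's character is given by
\begin{equation}\label{eps}
\ep_\psi(s_i)=\prod_{j:\ d_j\not\equiv d_i \bmod 2}\ep(\tau_i\times\tau_j)^{\min\{d_i,d_j\}}.
\end{equation}
Indeed, by definition $\ep_\psi(s_i)$ is the product of the root numbers of the symplectic constituents
in the $(-1)$-eigenspace of $s_i$ on the dual Lie algebra.
This eigenspace is $\bigoplus_{j\neq i}(\tau_i\times\tau_j)\boxtimes(S_{d_i}\otimes S_{d_j})$,
and $S_{d_i}\otimes S_{d_j}$ has length $\min\{d_i,d_j\}$.

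At a prime $p$, the packet $\Pi_{\psi_p}$ has an unramified member if and only if all $\tau_{i,p}$ are unramified.
This member is then unique, its character is trivial, and its $L$-parameter is $\phi_{\psi_p}$.
This is a consequence of the fundamental lemma; see \cite[Lemma 4.1.1]{Tai} and \cite[Proposition 7.4.1]{Ar}.
Hence \cite[Theorem 1.5.2]{Ar} gives the following.

\begin{thm}[Arthur]\label{AMF}
Let $\pi=\otimes'_v\pi_v$ be an irreducible representation of $G(\A)$ that is unramified at every prime.
Then $\pi$ occurs in the discrete spectrum if and only if there is a parameter $\psi$ of level one such that
$\pi_p$ has $L$-parameter $\phi_{\psi_p}$ for every $p$,
and $\pi_\infty$ occurs in $\Pi_{\psi_\infty}$ with a character whose pullback to $C_\psi$ is $\ep_\psi$.
\end{thm}

A priori $\psi_\infty(W_\R)$ may be unbounded, in which case the packet is defined by parabolic induction.
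This does not happen when the infinitesimal character has entries in $\half{1}\Z$, as it always will below.
For then each character $z^a\bar z^b$ of $\C^\times$ in the parameter of $\tau_{i,\infty}$ has $a+b=2a-(a-b)\in\Z$,
while $|a+b|<1$ by the Jacquet--Shalika bound \cite[Appendix]{RS}.

\subsection{Standard modules and translation}\label{sec.std}
We return to the setting of \S\ref{sec.local}.
For $a-b\in\Z_{>0}$, let $\delta(a,b)$ be the representation of $W_\R$ induced from $z^a\bar z^b$,
and put $\rho_\alpha=\delta(\half{\alpha},-\half{\alpha})$.
The corresponding representation $D(a,b)$ of $\GL_2(\R)$ has infinitesimal character $\{a,b\}$,
and its $\SO(2)$-weights have absolute value at least $a-b+1$.

A \emph{segment} is a nonempty set $A=[a,b]$ of positive integers. We put
\[
\psi_A=\rho_{a+b}\boxtimes S_{|A|}.
\]
It has infinitesimal character $A\cup-A$ and determinant $\sgn^{|A|}$.

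Fix a set $\Lam$ of $n$ positive integers.
By ``infinitesimal character $\Lam$'' we mean $\Lam\cup-\Lam$, together with $0$ if $N$ is odd.
These integers are distinct, so the $A$-parameters of $G$ with this infinitesimal character have the form
\begin{equation}\label{shape}
\psi=\psi_{A_1}\oplus\dots\oplus\psi_{A_t}\oplus(\chi\boxtimes S_{d_0}),
\qquad
\Lam=A_1\sqcup\dots\sqcup A_t\sqcup\{x\in\Z : 0<x<\half{d_0}\}.
\end{equation}
Here $\chi^2=1$, and $d_0$ is odd for $\Sp_n$ and zero for $\SO_{2n}$.
For a permutation $w$ of $\Lam$, put
\[
\phi_w=\bigoplus_{x\in\Lam}\delta(x,-w(x)),
\]
with the additional summand $\sgn^n$ if $N$ is odd.
It is self-dual exactly when $w^2=1$, and $\phi_1$ is a discrete series parameter.
If $d_0\leq1$ in \eqref{shape}, then $\phi_\psi=\phi_{w_0}$, where $w_0$ reverses each segment $A_l$.
For $G=\Sp_n$, let $L_\Lam\in\Pi_{\phi_1}$ be the holomorphic discrete series.
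Its lowest $\mathrm{U}(n)$-type is $\rho_\bk$.

Let $a\in\Lam$, and let $\Theta$ be a virtual character of $G(\R)$ with infinitesimal character $\Lam$.
We define $T_a\Theta$ to be the part of $\Theta\otimes\C^{2n}$
whose infinitesimal character is obtained by replacing $\pm a$ with $\pm(a-1)$.
On $\GL_N(\R)$ we define $T_a$ in the same way, using $V\otimes V^\vee$ with $V=\C^N$ in place of $\C^{2n}$.
We need the following facts about real groups.

\begin{enumerate}
\item[(R1)]
\emph{Translation principle} (\cite{Z}, \cite[Chapter 7]{V1}, \cite[\S 4.3]{S1}).
Translation from a regular integral infinitesimal character to one in the closure of the same chamber is exact,
and is an equivalence if the target is regular.
It takes a character induced from a discrete series of a Levi subgroup
to the character induced from the (limit of) discrete series with the translated parameter.
The limit vanishes exactly when a compact simple root becomes singular,
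and the nonzero limits of the members of a discrete $L$-packet are distinct and form the $L$-packet of the translated parameter.

In particular $T_1L_\Lam\neq0$ if $1\in\Lam$, because long roots of $\Sp_n(\R)$ are noncompact.
If $a,a-1\in\Lam$, and $\phi_w^a$ is obtained from $\phi_w$ by replacing $\pm a$ with $\pm(a-1)$, then as characters
\[
T_aI_{\phi_w}=I_{\phi_w^a},\qquad\text{and}\qquad T_a\Sigma_{\phi_w}=\Sigma_{\phi_w^a}\quad\text{if }w^2=1.
\]

\item[(R2)]
\emph{Translation commutes with transfer}, both ordinary and twisted (\cite[\S 3]{MR1}).
The reason is that transfer respects infinitesimal characters,
and that the tensor products multiply the two sides of a character identity by the same function.
On $\Sp_{n^+}\times\SO_{2n^-}$ one uses $\C^{2n^+}\oplus\C^{2n^-}$.
In the twisted case the involution $\theta$ of $\GL_N$ exchanges the factors of $V\otimes V^\vee$.
The twisted trace of $h$ is then $\tr(h\theta(h))=\tr(\gamma\mid\C^{2n})+N-2n$ for a norm $\gamma$ of $h$,
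and the constant $N-2n$ contributes nothing to $T_a$.

\item[(R3)]
\emph{The untwisted character of a Speh representation} (\cite{Tad}, \cite{BR}).
If $\Lam=A$ is a segment and $N=2|A|$, then $\pi_{\psi_A}=\sum_w\sgn(ww_0)\,I_{\phi_w}$,
where $w$ runs over all permutations of $A$.

\item[(R4)]
\emph{Lowest $K$-types} (\cite{V2}).
If the two-dimensional irreducible summands of $\phi$ are the $\delta(a_j,b_j)$,
then $\pi_\phi$ has an $\mathrm{O}(N)$-type whose highest weight consists of the numbers $a_j-b_j+1$,
completed to $n$ entries by zeros and ones.

\item[(R5)]
\emph{Labels of discrete series} (\cite{S2}, \cite{AK}).
In a discrete $L$-packet, the member with trivial character is generic.
For $\Sp_n(\R)$ and $X\subset\Lam$, let $s_X\in C_{\phi_1}$ act by $-1$ exactly on the $\rho_{2x}$ with $x\in X$.
The member with Harish-Chandra parameter $(\eta_i\lam_i)_i$, $\eta_i=\pm1$, has the character
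$s_X\mapsto\prod_{\lam_i\in X}\eta_i\eta_i^{\mathrm{gen}}$,
where the signs $\eta^{\mathrm{gen}}_i$ of the generic base point alternate.
The signs of $L_\Lam$ are all equal, so
\begin{equation}\label{label}
\pair{s_X,L_\Lam}_{\phi_1}=\prod_{\lam_i\in X}(-1)^i\qquad\text{if $|X|$ is even.}
\end{equation}
\end{enumerate}

\subsection{Packets containing the holomorphic discrete series}\label{sec.hol}
Throughout this subsection, $\psi$ is as in \eqref{shape}.

\begin{lem}\label{vanish}
Let $a\in\Lam$. If $a$ and $a-1$ occur in the infinitesimal character of the same irreducible summand of $\psi$,
then $T_a\Theta_\psi=0$.
\end{lem}
\begin{proof}
By (L1) and (R2), it suffices to show that the module $T_a\pi_\psi$ is zero.
The representation $\pi_\psi$ is induced from $\boxtimes_l\,\pi_{\psi_l}$ on $\prod_l\GL(V_l)$,
where the $\psi_l$ are the irreducible summands of $\psi$.
So $\pi_\psi\otimes V\otimes V^\vee$ is filtered by the modules induced from
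$(\boxtimes_l\,\pi_{\psi_l})\otimes V_p\otimes V_q^\vee$.
Tensoring with $V_p$ or $V_q^\vee$ changes one entry of the infinitesimal character of the $p$-th or $q$-th factor.
Both $a$ and $-a$ must disappear, so only the term in which $\psi_p=\psi_q$ is the given summand can contribute.
We may therefore assume that $\psi$ is irreducible.

If $\psi=\chi\boxtimes S_{d_0}$, then $\pi_\psi\otimes V\otimes V^\vee$ is finite-dimensional.
Its constituents have regular infinitesimal character, whereas the target of $T_a$ has the repeated entry $a-1$.
If $\psi=\psi_A$, let $\sigma$ be the transposition of $a$ and $a-1$.
Then $\phi^a_{\sigma w}=\phi^a_w$, so the terms of (R3) cancel in pairs after we apply $T_a$.
\end{proof}

\begin{lem}\label{d0}
If $G=\Sp_n$ and $L_\Lam\in\Pi_\psi$, then $d_0=1$.
\end{lem}
\begin{proof}
Suppose that $d_0\geq3$, and apply (L2) with $s=s_\psi$.
Then $\psi^-$ is the sum of the $\psi_{A_l}$ with $|A_l|$ even, so $\det\psi^+=1$,
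and $\sum_{\pi\in\Pi_\psi}\pi$ is the transfer of $\Theta_{\psi^+}\boxtimes\Theta_{\psi^-}$.
The entries $1$ and $0$ belong to the summand $\chi\boxtimes S_{d_0}$ of $\psi^+$,
and tensoring the second factor with $\C^{2n^-}$ does not remove the entry $1$.
Hence $\sum_\pi T_1\pi$ is the transfer of $(T_1\Theta_{\psi^+})\boxtimes\Theta_{\psi^-}$,
which is zero by Lemma \ref{vanish}.
But each $T_1\pi$ is a genuine module, and $T_1L_\Lam\neq0$.
\end{proof}

\begin{lem}\label{coeff}
There are signs $c(1),c(2),\dots$, independent of $G$ and $\psi$, such that whenever $d_0\leq1$ we have
\[
\Theta_\psi=\sum_{w^2=1}c_w\,\Sigma_{\phi_w}
\qquad\text{with}\qquad
c_1=\prod_{l=1}^tc(|A_l|).
\]
\end{lem}
\begin{proof}
We first show that only the $\phi_w$ occur.
By (L1), it is enough to check that every constituent $\pi_\phi$ of any $I_{\phi_w}$ has $\phi=\phi_v$ for some permutation $v$.
Measure the weights of $\SO(2)^n$ by the sum of the absolute values of their entries.
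Within an $\mathrm{O}(N)$-type, this norm is maximal at the highest weight.
By Frobenius reciprocity, every $\mathrm{O}(N)$-type of $I_{\phi_w}$ has a weight of norm at least
$\sum_{x\in\Lam}(x+w(x)+1)$. So in the notation of (R4),
\[
n+\sum_j(a_j-b_j)\geq n+2\sum_{x\in\Lam}x.
\]
There are at most $n$ indices $j$, and the $a_j,b_j$ are distinct elements of $\Lam\cup-\Lam\cup\{0\}$.
This forces $\{a_j\}=\Lam$ and $\{b_j\}=-\Lam$.
If $N$ is odd, the central character determines the remaining summand. Thus $\phi=\phi_v$.

Now let $a$ and $a-1$ lie in one segment $A_l$, and let $\sigma$ be their transposition.
By Lemma \ref{vanish} and (R1),
\[
\sum_{w^2=1}c_w\,\Sigma_{\phi_w^a}=0.
\]
We have $\phi_v^a\cong\phi_w^a$ exactly when $v$ lies in the double coset $\{w,\sigma w,w\sigma,\sigma w\sigma\}$.
If $w^2=1$, this coset has exactly one other element $w'$ of square $1$:
it is $\sigma w$ if $\sigma$ commutes with $w$, and $\sigma w\sigma$ otherwise.
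By linear independence,
\begin{equation}\label{move}
c_{w'}=-c_w.
\end{equation}

Suppose that $w\neq1$ preserves every segment, and choose $a$ as above with $w(a)<w(a-1)$.
Then $w$ is not the shortest element of its double coset.
The shortest element is unique, and the coset is stable under inversion, so the shortest element is $w'$.
Hence the moves $w\mapsto w'$ lead from $w_0$ to $1$, and they can be made in one segment at a time.
For each $m$, fix such a chain of moves for a segment of cardinality $m$,
and let $c(m)$ be $-1$ raised to the number of its moves.
Since $c_{w_0}=1$, the formula for $c_1$ follows from \eqref{move}.
\end{proof}

The moves on involutions are those of Richardson--Springer \cite{RiS}.
The signs that they produce are the ones obtained in \cite{AMR} from the twisted resolution.

\begin{lem}\label{GL2}
Let $x\neq y$ lie in $\Lam$, and let $\Theta$ be a virtual character of $\Sp_{n-2}(\R)$
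with infinitesimal character $\Lam\setminus\{x,y\}$.
Then $L_\Lam$ has multiplicity zero in the virtual character induced from $D(x,-y)\boxtimes\Theta$.
\end{lem}
\begin{proof}
By linearity we may take $\Theta$ to be a standard module, and by (R1) we may translate to $\Lam=[1,n]$.
Then $L_\Lam$ contains the $\mathrm{U}(n)$-type $\det^{n+1}$, which is trivial on the subgroup $\SO(2)$ of the Levi factor $\GL_2(\R)$.
As $D(x,-y)$ has no $\SO(2)$-fixed vector, Frobenius reciprocity shows that this type does not occur in the induced module.
\end{proof}

Let $G=\Sp_n$ and $d_0=1$.
An element of $C_\psi$ acts by $-1$ on some of the $\psi_{A_l}$ and by $1$ on the other summands.
We identify it with $s_X\in C_{\phi_1}$, where $X$ is the union of those $A_l$.
The two elements define the same endoscopic datum.

\begin{prop}\label{hol}
Let $G=\Sp_n$. Then $L_\Lam\in\Pi_\psi$ if and only if $d_0=1$.
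In that case it occurs once, and $\pair{s,L_\Lam}_\psi=\pair{s,L_\Lam}_{\phi_1}$ for all $s\in C_\psi$.
\end{prop}
\begin{proof}
By Lemma \ref{d0} we may assume that $d_0=1$.
Fix $s\in C_\psi$, expand both stable characters in (L2) by Lemma \ref{coeff},
and consider the transfer of a term $\Sigma_{\phi_{w^+}}\boxtimes\Sigma_{\phi_{w^-}}$.
If $w^+$ or $w^-$ exchanges some $x\neq y$, then this term, and hence its transfer,
is induced from a Levi subgroup with a factor $\GL_2(\R)$ carrying $D(x,-y)$.
By Lemma \ref{GL2} it does not contribute to the multiplicity of $L_\Lam$.

The remaining term has $w^\pm=1$, and its transfer is $\sum_{\pi\in\Pi_{\phi_1}}\pair{s,\pi}_{\phi_1}\pi$.
Each segment belongs to exactly one of $\psi^\pm$,
so the coefficient of this term is the sign $c=\prod_lc(|A_l|)$, \emph{whatever $s$ is}.
Therefore
\[
\sum_{\pi\in\Pi_\psi,\ \pi\cong L_\Lam}\pair{ss_\psi,\pi}_\psi=c\,\pair{s,L_\Lam}_{\phi_1}
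\qquad(s\in C_\psi).
\]
For $s=s_\psi$ the left side is the multiplicity of $L_\Lam$ in $\Pi_\psi$ and the right side is $\pm1$.
So the multiplicity is $1$.
The identity now says that two characters of $C_\psi$ are proportional, and hence they are equal.
\end{proof}

\section{Siegel modular forms and their liftings}\label{sec.Siegel}

\subsection{Parameters of Hecke eigenforms}
We use the usual dictionary between modular forms and representations (\cite{AS}, \cite[\S 6.3]{CL}).
A Hecke eigenform $F\in S(\Lam)$ generates a cuspidal representation of $\Sp_n(\A)$.
Any irreducible summand $\pi$ of it has $\pi_\infty\cong L_\Lam$,
and is unramified at every prime with the Satake parameters of $F$.
Conversely, let $\pi$ be an everywhere unramified representation in the discrete spectrum with $\pi_\infty\cong L_\Lam$.
It is cuspidal because $\pi_\infty$ is tempered \cite{W},
and its unramified vectors in the lowest $\mathrm{U}(n)$-type give a nonzero element of $S(\Lam)$ with the Satake parameters of $\pi$.
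The Hecke operators of the similitude group commute and preserve this eigenspace, so it contains an eigenform for them too.

We say that $F$ \emph{has parameter} $\psi$ if $\psi$ has level one and $\phi_{\psi_p}$ gives the Satake parameter of $F$ at every $p$.

\begin{prop}\label{criterion}
Every Hecke eigenform in $S(\Lam)$ has a parameter $\psi=\boxplus_{i=0}^r\tau_i[d_i]$ with the two properties below.
Conversely, every parameter of level one with these properties belongs to a Hecke eigenform in $S(\Lam)$.
\begin{enumerate}
\item[(a)]
We have $\psi_\infty=\psi_{A_1}\oplus\dots\oplus\psi_{A_t}\oplus\sgn^n$ with $\Lam=A_1\sqcup\dots\sqcup A_t$.
\item[(b)]
Number the summands so that $\sgn^n$ comes from $\tau_0[d_0]$, whence $d_0=1$,
and let $\Lam_i$ be the union of the segments coming from $\tau_i[d_i]$. Then
\[
\prod_{\lam_q\in\Lam_i}(-1)^q=\ep_\psi(s_i)\qquad(1\leq i\leq r).
\]
\end{enumerate}
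Moreover, $\mathrm{(a)}$ implies that $|\Lam_i|$ is even for $i\geq1$.
\end{prop}
\begin{proof}
By Proposition \ref{hol}, (a) is equivalent to $L_\Lam\in\Pi_{\psi_\infty}$.
Assume (a). For $i\geq1$, the real component of $\tau_i[d_i]$ has determinant $\sgn^{|\Lam_i|}$.
Since $\omega_{\tau_i}=1$, the number $|\Lam_i|$ is even.
The group $C_\psi$ is generated by $s_1,\dots,s_r$, and $s_i$ localizes to $s_{\Lam_i}$.
By Proposition \ref{hol} and \eqref{label}, (b) is the condition on characters in Theorem \ref{AMF}.
\end{proof}

For $n=0$ we take $\psi=\mathbf{1}[1]$, which satisfies (a) and (b) trivially.

\subsection{Adding a symplectic summand}
\begin{thm}\label{general}
Let $\tau$ be an everywhere unramified symplectic cuspidal representation of $\GL_{2m}(\A)$
whose real component has parameter $\bigoplus_{l=1}^m\rho_{2\kappa_l-1}$. Let $d\geq1$, and assume that
\begin{itemize}
\item the sets $B_l=[\kappa_l-d,\kappa_l+d-1]$ are segments, disjoint from each other and from $\Lam$;
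\item there is $e\in\{0,1\}$ such that $\#\{l:\kappa_l<x\}\equiv e \bmod 2$ for all $x\in\Lam$, and
\[
\kappa_1+\dots+\kappa_m\equiv md+en \bmod 2.
\]
\end{itemize}
Then for each Hecke eigenform $g\in S(\Lam)$ there is a Hecke eigenform $F\in S(\Lam\cup B_1\cup\dots\cup B_m)$ with
\[
L(s,F,\std)=L(s,g,\std)\prod_{i=1}^{2d}L(s+d+\half{1}-i,\tau),
\]
where $L(s,\tau)$ is the product over the finite places.
\end{thm}
\begin{proof}
Let $\psi=\boxplus_{i=0}^r\tau_i[d_i]$ be the parameter of $g$, and put $\psi'=\psi\boxplus\tau[2d]$.
The real component of the new summand is $\bigoplus_l\psi_{B_l}$.
So this summand differs from the old ones, and $\psi'$ is a parameter of level one
satisfying (a) for $\Lam'=\Lam\cup B_1\cup\dots\cup B_m$.
It has the required $L$-function, and it remains to verify (b).

All root numbers are archimedean, since we are in level one.
From $\ep(\rho_\alpha)=\sqrt{-1}^{\,\alpha+1}$ and $\rho_\alpha\otimes\rho_\beta=\rho_{\alpha+\beta}\oplus\rho_{|\alpha-\beta|}$
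for $\alpha\neq\beta$, we get
\[
\ep(\rho_\alpha\otimes\rho_\beta)=(-1)^{\max\{\alpha,\beta\}+1},
\qquad
\ep(\sgn^n\otimes\rho_{2\kappa-1})=(-1)^\kappa.
\]
For a summand $\psi_A=\rho_\alpha\boxtimes S_{|A|}$ of $\psi_\infty$ we have $\alpha+1\equiv|A| \bmod 2$.
Hence $\ep(\rho_\alpha\otimes\rho_{2\kappa_l-1})$ is $(-1)^{|A|}$ if $A$ lies above $B_l$, and is $1$ otherwise.
Its product over $l$ is $(-1)^{e|A|}$.
Since $|\Lam_i|$ is even for $i\geq1$, and therefore $|\Lam_0|\equiv n \bmod 2$, we obtain
\[
\ep(\tau_i\times\tau)=1\quad(i\geq1),
\qquad
\ep(\tau_0\times\tau)=(-1)^{en+\kappa_1+\dots+\kappa_m}=(-1)^{md}.
\]

For an old summand with $i\geq1$, neither side of (b) changes when we pass to $\psi'$.
This holds on the right by \eqref{eps}, and on the left because inserting segments of even cardinality
preserves the parity of every position.
For the new summand, each $B_l$ occupies $2d$ consecutive positions in $\Lam'$, so the left side is $(-1)^{md}$.
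Since $d_0=1$, the right side is $\ep(\tau_0\times\tau)=(-1)^{md}$ as well.
\end{proof}

\subsection{Proof of the Lifting Theorem}
\begin{proof}[Proof of Theorem \ref{LT} (A)]
Let $\tau$ be the cuspidal representation of $\mathrm{PGL}_2(\A)$ generated by $f$.
It is symplectic, its real parameter is $\rho_{2k-1}$, and $L(s,\tau)=L(s+k-\half{1},f)$.
Apply Theorem \ref{general} with $m=1$ and $\kappa_1=k$,
taking $e=1$ if $B$ lies below $\Lam$ and $e=0$ if it lies above.
\end{proof}

\begin{proof}[Proof of Theorem \ref{LT} (B)]
We first transfer $f$ to $\GL_4$, by a shortened form of the argument in \cite[Lemma 3.5]{At}.
Let $\pi$ be an irreducible summand of the cuspidal representation of $\mathrm{PGSp}_2\cong\SO_5$ generated by $f$,
and let $\psi_f=\boxplus_i\,\tau_i[d_i]$ be its parameter from Theorem \ref{AMF}.
The infinitesimal character of $\pi_\infty$ is $\{\pm\half{j+2k-3},\pm\half{j+1}\}$.
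The gaps between its entries are $k-2\geq2$ and $j+1\geq3$, so no two entries differ by $1$.
Hence all $d_i=1$, all $\tau_i$ are symplectic, $\ep_{\psi_f}=1$,
and $\psi_{f,\infty}=\rho_{j+2k-3}\oplus\rho_{j+1}$.

If $\psi_f$ had two summands, then $C_{\psi_f}$ would be the whole centralizer of $\psi_{f,\infty}$.
By Theorem \ref{AMF} and (R5), $\pi_\infty$ would be generic,
which a holomorphic discrete series of degree $2$ is not.
So $\psi_f=\tau[1]$ with $\tau$ cuspidal, symplectic and everywhere unramified on $\GL_4(\A)$,
and $L(s,\tau)=L(s,f,\spin)$.

Now apply Theorem \ref{general} with $m=2$, $\kappa_1=\half{j}+k-1$, $\kappa_2=\half{j}+1$ and $e=0$.
We have $B=B_1\cup B_2$.
The sets $B_1$ and $B_2$ are disjoint because $k>2d+1$, and they consist of positive integers because $j>2d-1$.
Each element of $\Lam$ lies above both or below both.
Finally, $\kappa_1+\kappa_2=j+k$ is even.
\end{proof}

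\begin{rem}
The paper \cite{At} also contains a strong multiplicity one theorem in scalar weight $k$,
which is independent of the Lifting Theorem.
For $k>n$, its archimedean input is the multiplicity one statement of Proposition \ref{hol}.
For $k\leq n$ it relies on \cite{MR2}, which our argument does not replace.
\end{rem}

\end{document}
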